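# Modeling Stable $n$-Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Osorno showed that Vitale's cokernel of a functor of Picard groupoids models the cofiber of a map of stable one-types. We extend their theorem to every dimension. We define Picard $n$-groupoids as globular sets with operations, in the style of Grothendieck, and prove that they have the homotopy theory of stable $n$-types for all $0\le n\le\infty$. For each morphism we construct a cokernel $(n+1)$-groupoid whose cells are finite tuples of cells in the source and target, and we show that it models the cofiber. We obtain algebraic models for all stable Postnikov invariants and all truncations of the sphere spectrum.

## Introduction

A stable $n$-type is a spectrum whose homotopy groups lie in degrees $0$ through $n$. For $n=1$ these correspond to Picard groupoids, and Johnson and Osorno [JO] developed the correspondence into a dictionary. Their main theorem says that the cokernel bigroupoid of Vitale [Vit] is symmetric monoidal, models the stable cofiber, and gives the Postnikov invariant. Since the cokernel raises dimension, iterating it requires Picard $n$-groupoids for every $n$.

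The assertion that such objects model stable $n$-types is the Stable Homotopy Hypothesis. Gurski, Johnson and Osorno [GJO] prove it for $n=2$. With Stephan [GJOS], they describe part of the Postnikov data in that dimension and model the suspension of a one-type. Moser, Ozornova, Paoli, Sarazola and Verdugo [MOPSV] prove a version for all finite $n$ using $\Gamma$-objects in Tamsamani groupoids, where composition is encoded by Segal conditions. As [GJO, §1.1] explains, models of that kind leave open the comparison with fully algebraic structures.

In the unstable setting, Grothendieck gave a fully algebraic definition of $\infty$-groupoid [Mal, Ara]. Henry [Hen] reduced its comparison with spaces to a conjecture about pushouts, and Henry and Lanari [HL] treated dimension three. A recent preprint of OpenAI [OAI] proves Henry's conjecture, which concerns cellular objects, and deduces a left semi-model structure and the unstable comparison. Taylor [Tay] proposes globular definitions of symmetric monoidal and Picard $\infty$-groupoids, with semi-model structures conditional on a further pushout conjecture.

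We apply Grothendieck's rule for generating coherences to disjoint unions of pasting schemes. The resulting definition of Picard $n$-groupoid involves only cells and operations. Our main result is proved as Theorem 4.3 and Corollary 4.4.

**Theorem A.** *Let $0\le n\le\infty$ and let $F\colon\mathcal C\to\mathcal D$ be a morphism of Picard $n$-groupoids. There are a Picard $(n+1)$-groupoid $\operatorname{Coker}(F)$ and a pseudofunctor $C_F\colon\mathcal D\to\operatorname{Coker}(F)$ with the following properties.*

1. *The objects of $\operatorname{Coker}(F)$ are those of $\mathcal D$. Its cells are finite tuples of cells of $\mathcal C$ and $\mathcal D$, and its operations are given by formulas independent of $F$. For $n=1$ its cells are those of Vitale's cokernel.*
2. *The sequence $B\mathcal C\to B\mathcal D\to B\operatorname{Coker}(F)$ is a cofiber sequence of grouplike $E_\infty$ spaces.*
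3. *If $F$ is the map $\tau_j\mathcal C\to\tau_{j-1}\mathcal C$ between successive truncations, then $C_F$ models the stable Postnikov invariant $B\tau_{j-1}\mathcal C\to K(\pi_j\mathcal C,j+1)$.*

The classifying space $B$ comes from the following algebraic form of the Stable Homotopy Hypothesis, which is Theorem 2.1 and Corollary 2.5.

**Theorem B.** *For every $0\le n\le\infty$, the localization of the category of Picard $n$-groupoids at its weak equivalences is equivalent to the $\infty$-category of stable $n$-types. Every Picard $n$-groupoid is weakly equivalent to a skeletal one.*

The sphere then has a presentation that does not depend on $n$. This is Proposition 3.1.

**Theorem C.** *The symmetric monoidal $n$-groupoid freely generated by objects $x,x^*$ and a $1$-cell $x\oplus x^*\to0$ is Picard and models the $n$-truncation of the sphere spectrum.*

These results rest on Theorem 1.6, which says that freely adjoining an equivalent copy of a cell does not change homotopy groups. Its proof follows the descending induction with relative cylinders of [OAI], although we assume no result of that preprint. We add weights to handle the monoidal structure, and marked cylinders to remove the cellularity hypothesis. The latter gives a full Quillen model structure, also in the unstable case. The passage to $E_\infty$ spaces and the structure on the cokernel both come from one transfer argument, Lemma 2.2.

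The theorems hold for every coherator in the sense of Definition 1.1. We do not compare that definition with Taylor's, or with symmetric monoidal tricategories.

## 1. Picard $n$-groupoids

Let $G_j$ be the globular set representing $j$-cells, and let $\partial G_j$ be its boundary, with $\partial G_0=\emptyset$. A *boundary* in a globular set $V$ is a map $\partial G_j\to V$, and a *filler* is an extension to $G_j$. Geometric realization sends $G_j$ to the disk $D^j$.

A *pasting scheme* is either a point or a globular set $[A_1,\dots,A_r]$ with objects $v_0,\dots,v_r$, where the cells from $v_{i-1}$ to $v_i$ form a pasting scheme $A_i$ and there are no other cells. An *arity* is a disjoint union $A=A^1\sqcup\dots\sqcup A^m$ of $m\ge0$ pasting schemes. Two properties follow from this recursion.

**(P1)** For each $j$, an arity $A$ contains an arity $A^{(j)}$ of dimension at most $j$, from which it is obtained by attaching globes $G_{i+1}$ along their sources $G_i$, with $i\ge j$. For a pasting scheme, take $A^{(0)}=v_0$ and $A^{(j)}=[A_1^{(j-1)},\dots,A_r^{(j-1)}]$. In particular, pasting schemes have contractible realizations.

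**(P2)** If $\dim A\le j+1$, each $j$-cell lies in a maximal chain $x_0\to\dots\to x_r$ of $(j+1)$-cells. Attaching a cell $x_r\to y$ with a new target $y$ gives another arity.

**Definition 1.1.** We build categories $\mathbf A_i$ of globular sets with operations, with free functors $T_i$. Each commutative monoid $M$, regarded as a constant globular set, will naturally be an object of $\mathbf A_i$. Start with the category $\mathbf A_0$ of globular sets.

For an arity $A$ with $m$ components, the *weight* is the morphism $T_iA\to\mathbb N^m$ sending $A^l$ to the $l$th basis vector. A cell is *linear* if its weight is $(1,\dots,1)$. A boundary $\partial G_j\to T_iA$ is *admissible* if its cells are linear and $\dim A\le j$.

Choose a set $\Omega_i$ of symbols $\varphi$, each with an admissible boundary $b_\varphi\colon\partial G_j\to T_iA$. We call $\varphi$ a *generating operation* of arity $A$ and dimension $j$. An object of $\mathbf A_{i+1}$ is an object $X$ of $\mathbf A_i$ together with a filler $\varphi(a)$ of
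$$\partial G_j\xrightarrow{\,b_\varphi\,}T_iA\xrightarrow{\ a\ }X$$
for each $\varphi\in\Omega_i$ and each globular map $a\colon A\to X$. Morphisms preserve these fillers. In a commutative monoid, put $\varphi(a)=\sum_l a(A^l)$.

Let $\mathbf A$ be the category of globular sets with the operations of all stages, and let $T$ be its free functor. The sequence $(\Omega_i)$ is a *symmetric monoidal coherator* if every admissible boundary in every $TA$ has a linear filler.

Arities are finite, so $TA=\operatorname{colim}T_iA$. Hence a coherator is obtained by letting $\Omega_i$ consist of all admissible boundaries at stage $i$.

Fix any coherator. The objects of $\mathbf A$ are *symmetric monoidal $\infty$-groupoids*, or simply *algebras*. The category $\mathbf A$ is locally finitely presentable and monadic over globular sets, with limits and filtered colimits computed on cells. For an algebra $X$ with a morphism to $\mathbb N^m$, we write $X^{\mathrm{lin}}$ for the globular set of cells of weight $(1,\dots,1)$.

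Call a globular set *$k$-connected* if all boundaries $\partial G_j$ with $j\le k+1$ have fillers in it, and *contractible* if this holds for every $k$.

**Lemma 1.2.**

1. *Freely attaching cells of dimension greater than $k$ to an algebra does not change its cells of dimension at most $k$.*
2. *For every arity $A$, the globular set $(TA)^{\mathrm{lin}}$ is contractible.*

*Proof.* Let $\mathbf A_i^{\le k}$ consist of $k$-dimensional globular sets with those operations of $\mathbf A_i$ that have dimension at most $k$. We show inductively that this makes sense, and that restriction $\mathbf A_i\to\mathbf A_i^{\le k}$ has a right adjoint, given by adding a unique filler for each boundary above dimension $k$.

Given this right adjoint at stage $i$, restriction preserves free objects. Thus the boundary of an operation in $\Omega_i$ of dimension at most $k$ is a term of the $k$-dimensional theory. Such an operation is unaffected by the added fillers, because its arity has dimension at most $k$. Operations of higher dimension, and their preservation by maps, are forced by uniqueness of fillers. This completes the induction.

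The same description holds for $\mathbf A$. Restriction therefore preserves colimits and free objects, and it inverts $T\partial G_j\to TG_j$ for $j>k$. This proves (1).

By (1) and (P1), a linear boundary $\partial G_j\to TA$ comes from $TA^{(j)}$, where it is admissible. This proves (2). ∎

The pasting schemes and the weight-preserving morphisms $TA\to TA'$ form a contractible globular extension in the sense of [Ara]. So each algebra has an underlying Grothendieck $\infty$-groupoid. Write $u\sim v$ if there is a cell $u\to v$. Call a globular map $f\colon V\to V'$ *full* if, for each boundary $b$ in $V$ and each filler $y$ of $fb$, there are a filler $x$ of $b$ and a cell $fx\to y$. We use the following results of [Ara, §4], in particular 4.13, 4.14 and 4.18.

* The relation $\sim$ is an equivalence relation. The $(j-1)$-cells and the classes of $j$-cells form a groupoid. One sets $\pi_0X=X_0/{\sim}$, and $\pi_j(X,x)$ is the automorphism group of the iterated identity of $x$ in this groupoid.
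* The automorphism group of any $(j-1)$-cell in the component of $x$ is isomorphic to $\pi_j(X,x)$, compatibly with morphisms.
* A morphism is a *weak equivalence*, meaning a bijection on $\pi_0$ and on all homotopy groups, if and only if it is full.

A *$k$-equivalence* is a morphism that is bijective on $\pi_j$ for $j\le k$ at all base points. These satisfy two-out-of-three and are closed under retracts and transfinite composition. Moreover, $X^{\mathrm{lin}}$ is $k$-connected exactly when it has one component and its groups $\pi_j$ vanish for $1\le j\le k$. This property is therefore invariant under weight-preserving $k$-equivalences.

Choose a linear object $x\oplus y$ of $T\{x,y\}$ and an object $0$ of $T\emptyset$. By Lemma 1.2 these make $\pi_0X$ a commutative monoid, independently of the choices.

**Definition 1.3.** A *symmetric monoidal $n$-groupoid* is an algebra in which the source and target maps $X_j\to X_{j-1}$ are equal and bijective for $j>n$. It is a *Picard $n$-groupoid* if $\pi_0X$ is a group.

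**Remark 1.4.** For $n=0$ these are commutative monoids and abelian groups. For $n=1$, linear cells supply the associator, unitors and symmetry of a symmetric monoidal groupoid, and Lemma 1.2 supplies the axioms. Linearity is what allows a nontrivial symmetry: the pair consisting of the identity and the symmetry of $x\oplus x$ has weight $2$, so it is not admissible.

For an algebra $X$, let $\tau_nX$ have the cells of $X$ below dimension $n$, and the set $X_n/{\sim}$ in every dimension from $n$ on. Put $\tau_\infty X=X$. The unstable analogue is discussed in [HL, §2].

**Lemma 1.5.** *There is a unique algebra structure on $\tau_nX$ for which the quotient $q\colon X\to\tau_nX$ is a morphism. The map $q$ is an $n$-equivalence and is the reflection into symmetric monoidal $n$-groupoids.*

*Proof.* Choosing representatives and their identities gives a globular section of $q$. So for the first assertion it suffices to show that $qa=qa'$ implies $q\varphi(a)=q\varphi(a')$, for each generating operation $\varphi$ of arity $A$ and dimension $j$.

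If $j<n$, then $a=a'$. If $j=n$, replace each $n$-cell of $A$ by an $(n+1)$-globe to obtain an arity $A'$. The maps $a,a'$ extend jointly to $A'\to X$. The two copies of $\varphi$ in $TA'$ are linear, and they are parallel by Lemma 1.2(1). They are therefore joined by a cell. If $j>n$, the $n$-dimensional source of $\varphi$ is a composite of operations of dimension at most $n$, by the proof of Lemma 1.2, and the previous cases apply.

The remaining assertions follow directly from the definition of $\tau_nX$. ∎

A *$p$-expansion* is a pushout of the source inclusion $TG_p\to TG_{p+1}$. The expansion at a $p$-cell $x$ adjoins a parallel cell $y$ and a cell $u\colon x\to y$. It has a retraction sending $u$ to $1_x$, and weights extend uniquely over it.

**Theorem 1.6.** *Every expansion of every algebra is a weak equivalence.*

The proof is given in Section 5 and uses only the material above.

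**Corollary 1.7.** *The category $\mathbf A$ has a combinatorial model structure with the weak equivalences above. Its generating cofibrations are the maps $T\partial G_j\to TG_j$, and its generating trivial cofibrations are the source inclusions $TG_j\to TG_{j+1}$. Every object is fibrant.*

*Proof.* We check the conditions of [Hov, Theorem 2.1.19]. Transfinite composites of expansions are cofibrations, and they are weak equivalences by Theorem 1.6. A map with the right lifting property for boundary inclusions is full and has the right lifting property for source inclusions.

Conversely, suppose that $f$ is full and lifts source inclusions. Given a filler $y$ of $fb$, choose a filler $x$ of $b$ and a cell $fx\to y$. Lift this cell starting at $x$. Its target is a filler of $b$ lying over $y$. Finally, identity cells show that every object is fibrant. ∎

A *pseudofunctor* from $X$ to $Y$ will mean a span $X\leftarrow X'\to Y$ of morphisms whose left leg is a trivial fibration. By Corollary 1.7, every map in the homotopy category is represented by one.

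## 2. Stable $n$-types

Let $\mathcal O$ be the topological Barratt–Eccles operad. Let $\mathbf E$ be the category of $\mathcal O$-algebras in compactly generated spaces, with free functor $\mathbb O$. It has a model structure whose fibrations and weak equivalences are those of the underlying spaces [BM].

Its localization $\mathrm{CMon}$ is the $\infty$-category of commutative monoids in spaces. This is also presented by special $\Gamma$-spaces, and the comparison is given by point-set functors [MT]. The grouplike objects form the $\infty$-category of connective spectra [Seg]. We write $\mathcal A$ for the localization of $\mathbf A$, and $\operatorname{Map}$ for derived mapping spaces.

For $Z\in\mathbf E$, let $\Pi Z$ be the globular set of maps $D^j\to Z$. As in Grothendieck's construction, we define natural operations on $\Pi Z$ stage by stage, agreeing with those of Definition 1.1 when $Z$ is discrete. For an operation of arity $A$, the universal case is $Z=\mathbb O|A|$. Naturality for $Z\to\mathbb N^m$ shows that the required boundary lies in the contractible component
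$$\mathcal O(m)\times|A^1|\times\dots\times|A^m|.$$
We choose a filler there.

This defines $\Pi\colon\mathbf E\to\mathbf A$. It preserves homotopy groups and fibrations. By the adjoint lifting theorem it has a left adjoint, which sends $TS$ to $\mathbb O|S|$, and the adjunction is a Quillen adjunction.

**Theorem 2.1.** *The functor $\Pi$ induces an equivalence $\mathrm{CMon}\simeq\mathcal A$. For $0\le n\le\infty$, the functor $\tau_n\Pi$ identifies $n$-truncated $E_\infty$ spaces with the localization of the category of symmetric monoidal $n$-groupoids. It identifies stable $n$-types with the localization of the category of Picard $n$-groupoids.*

The proof follows Lemma 2.4. The first two lemmas will be used again for cokernels.

**Lemma 2.2 (Transfer).** *Let $V$ be a functor from a category $\mathbf B$ to globular sets, let $K\colon\mathbf B\to\mathbf E$ be a functor, and let $\kappa\colon V\to\Pi K$ be natural and objectwise full. Suppose that $\operatorname{Hom}(A,V-)$ is a coproduct of representable functors for each arity $A$. Write $a\colon A\to V(X_a)$ for the universal elements of its summands.*

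1. *There are a natural algebra structure on $V$ and a natural span of trivial fibrations of algebras $V\leftarrow W\to\Pi K$.*
2. *A given natural algebra structure on $V$ can be used in (1) provided that, for every generating operation $\varphi$ and universal element $a$, the cells $\kappa\varphi(a)$ and $\varphi(\kappa a)$ lie in the same weakly contractible component of $KX_a$.*

*Proof.* Consider the category of triples $(X,Z,f)$, where $X\in\mathbf B$ and $f\colon KX\to Z$ is a morphism of $\mathbf E$. Define a globular set by
$$W(X,Z,f)_j=\{(v,h)\mid v\in V(X)_j,\ \ h\colon D^j\times[0,1]\to Z,\ \ h_0=f\kappa(v)\}.$$
It has projections $q_0(v,h)=v$ to $V(X)$ and $q_1(v,h)=h_1$ to $\Pi Z$.

The map $q_0$ lifts boundary inclusions by the homotopy extension property. If $f$ is a weak equivalence, so does $q_1$. Indeed, a boundary $(b,h)$ in $W$ and a filler $z$ of $h_1$ glue to give a filler of $f\kappa b$. Since $f\kappa$ is full, this is homotopic relative to the boundary to $f\kappa(v)$ for some filler $v$ of $b$. The map on $\partial(D^j\times[0,1])$ formed by $f\kappa(v)$, $h$ and $z$ then extends over the cylinder.

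A map $A\to W$ consists of a map $A\to V(X)$ and a homotopy on $|A|$ with prescribed start. Thus $\operatorname{Hom}(A,W-)$ is the coproduct of the functors represented by the triples $(X_a,Z_a,f_a)$, where
$$f_a\colon KX_a\longrightarrow Z_a=KX_a\amalg_{\mathbb O|A|}\mathbb O(|A|\times[0,1]).$$
Each $f_a$ is a trivial cofibration.

We now define natural operations on $W$ and $V$ stage by stage, so that $q_0$ and $q_1$ preserve them. By the Yoneda lemma, it suffices to define $\varphi(w)$ for each universal element $w\colon A\to W(X_a,Z_a,f_a)$. Its boundary is determined by earlier stages and lies over the boundary of $\varphi(q_1w)$. Use the lifting property of $q_1$ to choose $\varphi(w)$ over $\varphi(q_1w)$. Since $q_0w=a$, the formula $\varphi(a)=q_0\varphi(w)$ defines a natural operation on $V$ with the correct boundary.

In case (2), the cell $\varphi(a)$ is already given. We must then extend a prescribed map $\partial(D^j\times[0,1])\to Z_a$ over the cylinder. By hypothesis it lands in one weakly contractible component, so the extension exists.

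Restricting to the triples $(X,KX,1)$ finishes the proof. ∎

Next we give a test for fullness. Let $\mathbf M$ be a model category in which all objects are fibrant. Let $E$ be a functor from globular sets to $\mathbf M$ that has a right adjoint $V$ and sends boundary inclusions to cofibrations. Let $K\colon\mathbf M\to\mathbf E$ preserve weak equivalences.

A natural map $\kappa\colon V\to\Pi K$ is the same as a compatible family of maps $D^j\to KE(G_j)$, or a natural map $|S|\to KE(S)$. It induces maps $\operatorname{Map}(ES,X)\to\operatorname{Map}(|S|,KX)$, and hence
$$\mu_j\colon\operatorname{Map}(EG_j,X)\longrightarrow
\operatorname{Map}(E\partial G_j,X)\times^h_{\operatorname{Map}(\partial D^j,KX)}\operatorname{Map}(D^j,KX).$$

**Lemma 2.3.** *Fix $X$ and $l\ge0$. Suppose that $\mu_j$ is surjective on components for $j<l$, that $\mu_l$ is an equivalence, and that the source map $EG_j\to EG_{j+1}$ is a weak equivalence for $j\ge l$. Then $\kappa_X$ is full.*

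*Proof.* Each inclusion of globular sets gives a square of mapping spaces as above. Suppose that the square for $\partial G_j\subset G_j$ is homotopy cartesian, with $j\ge l$. Then so is the square for its pushout $G_j\subset\partial G_{j+1}$. The square for $G_j\subset G_{j+1}$ is homotopy cartesian because both restriction maps are equivalences. By cancellation, so is the square for $\partial G_{j+1}\subset G_{j+1}$. Thus $\mu_j$ is an equivalence for all $j\ge l$.

It follows that every $\mu_j$ is surjective on components, and hence on components of the homotopy fibers over any boundary $b\colon E\partial G_j\to X$. The map $E\partial G_j\to EG_j$ is a cofibration between cofibrant objects and $X$ is fibrant. So each component of the source fiber contains an actual extension $v$ of $b$. Hence each filler of $\kappa b$ is homotopic relative to its boundary to some $\kappa(v)$. ∎

Let $P=TG_0$. Since $TG_1$ is a cylinder on $P$, we have $\pi_0\operatorname{Map}(P,X)=\pi_0X$.

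**Lemma 2.4.** *There is a functor $B\colon\mathbf A\to\mathbf E$ that preserves weak equivalences, takes cofibrant values, and has the following properties.*

1. *The space $BX$ is naturally equivalent to $\operatorname{Map}(P,X)$, and $\pi_0BX=\pi_0X$ as monoids.*
2. *The linear component of $B(TA)$ is weakly contractible for every arity $A$.*
3. *The composite $B\Pi$ is equivalent to the identity of $\mathrm{CMon}$.*

*Proof.* Iterated identities give compatible maps $TG_j\to P$, which are weak equivalences by Theorem 1.6. Using $\partial G_{j+1}=G_j\amalg_{\partial G_j}G_j$, induction identifies $T\partial G_j\to TG_j$ with $\partial D^j\otimes P\to P$ in $\mathcal A$. A map from $\partial D^j$ to the linear part of $\operatorname{Map}(P,TA)$ is therefore represented by a linear boundary in $TA$. By Lemma 1.2 it extends over $D^j$. So this part of the mapping space is contractible.

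In particular, the linear components of the spaces $\operatorname{Map}(P,P^{\amalg m})$ are contractible for all $m\ge0$. They contain the identity and are closed under permutation and operadic composition. They thus form a suboperad of the endomorphism $\infty$-operad of $P$ in $\mathcal A^{\mathrm{op}}$, and this suboperad is equivalent to the commutative operad. Consequently $P$ has a commutative monoid structure in $\mathcal A^{\mathrm{op}}$ with linear operations, unique up to equivalence. This lifts $\operatorname{Map}(P,-)$ to $\mathrm{CMon}$, and the addition on components is induced by $\oplus$.

The same uniqueness holds for $\mathbb O(*)$ in $\mathrm{CMon}^{\mathrm{op}}$, where the linear components are the spaces $\mathcal O(m)$. There the structure is the one corepresenting the identity functor of $\mathrm{CMon}$. The derived left adjoint of $\Pi$ sends $P$ to $\mathbb O(*)$ and preserves coproducts and linear components. So it carries the first structure to the second. By adjunction, $\operatorname{Map}(P,\Pi Z)\simeq Z$ naturally in $\mathrm{CMon}$.

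It remains to choose a point-set functor. The structure on $P$ is a diagram $\mathrm{Fin}_*^{\mathrm{op}}\to\mathcal A$. Since $\mathbf A$ is combinatorial, it is represented by a strict diagram in $\mathbf A$ [Lur, Proposition 1.3.4.25]. Mapping out of a functorial cosimplicial resolution of this diagram gives a functor from $\mathbf A$ to special $\Gamma$-spaces. Compose it with the comparison functor of [MT] and a cofibrant replacement functor to obtain $B$. ∎

*Proof of Theorem 2.1.* By Lemma 2.4(2), we can inductively choose compatible maps from $D^j$ to the linear component of $B(TG_j)$. They define a natural globular map $\kappa\colon X\to\Pi BX$.

Apply Lemma 2.3 with $E=T$, $K=B$ and $l=0$. The chosen point of $BP\simeq\operatorname{Map}(P,P)$ lies in the component of the identity, so $\mu_0$ is the equivalence of Lemma 2.4(1). The source maps are weak equivalences by Theorem 1.6. Hence $\kappa$ is full.

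Now apply Lemma 2.2(2) with $\mathbf B=\mathbf A$ and $V$ the underlying globular set. The universal element is $a\colon A\to TA$. Both $\kappa\varphi(a)$ and $\varphi(\kappa a)$ lie in the linear component of $B(TA)$, by Lemma 2.4(1), and this component is weakly contractible. We obtain natural trivial fibrations of algebras
$$X\longleftarrow W_X\longrightarrow\Pi BX.\tag{2.1}$$
Together with Lemma 2.4(3), this shows that $\Pi$ and $B$ induce inverse equivalences.

The algebras with no homotopy above degree $n$ form a full subcategory closed under weak equivalences. Its localization is a full subcategory of $\mathcal A$, because mapping spaces are computed by three-arrow zigzags, which remain in the subcategory [DK]. On this subcategory $X\to\tau_nX$ is a natural weak equivalence, by Lemma 1.5. So its localization agrees with that of the symmetric monoidal $n$-groupoids. The same argument applies with the added condition that $\pi_0$ be a group. ∎

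### 2.1. Skeletal models

An algebra is *skeletal* if every cell of positive dimension has equal source and target. Johnson and Osorno show that a Picard groupoid can be made both skeletal and strictly associative, and [GJOS] shows that the analogous statement fails in dimension two. The skeletal part holds in all dimensions.

**Corollary 2.5.** *Every symmetric monoidal $n$-groupoid $X$ is weakly equivalent to a skeletal one. If $X$ is Picard, the $j$-cells of this model are in bijection with $\pi_0X\times\dots\times\pi_jX$.*

*Proof.* Construct a globular set $V$ and a map $\kappa\colon V\to\Pi BX$ by induction on dimension. For each boundary $b$ in $V$, add one cell for each relative homotopy class of fillers of $\kappa b$, and send it to a representative. Then $\kappa$ is full.

Distinct parallel cells have nonhomotopic images, so $V$ is skeletal. The $j$-cells from a given cell to itself are indexed by $\pi_j$ of its component. In particular there is exactly one when $j>n$. Now apply Lemma 2.2(1), with $\mathbf B$ the terminal category, and use (2.1). ∎

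## 3. Truncations of the sphere spectrum

Let $\mathbb S$ be the algebra obtained from $T\{x,x^*\}$ by attaching a $1$-cell $x\oplus x^*\to0$. By Lemma 1.5, $\tau_n\mathbb S$ has the same presentation among symmetric monoidal $n$-groupoids.

**Proposition 3.1.** *The $n$-groupoid $\tau_n\mathbb S$ is Picard and corresponds to the $n$-truncation of the sphere spectrum. For each Picard $n$-groupoid $\mathcal C$, evaluation at $x$ is an equivalence $\operatorname{Map}(\tau_n\mathbb S,\mathcal C)\to B\mathcal C$.*

*Proof.* The monoid $\pi_0\mathbb S=\tau_0\mathbb S$ has generators $x,x^*$ and the relation $x+x^*=0$. So it is $\mathbb Z$, and $B\mathbb S$ is grouplike.

The pushout defining $\mathbb S$ is a homotopy pushout. By Theorem 2.1, $B$ is equivalent to the derived left adjoint of $\Pi$. Thus $B\mathbb S$ is the homotopy coequalizer of the two maps $\mathbb O(*)\to\mathbb O\{x,x^*\}$ given by $x+x^*$ and $0$.

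Passage to the associated spectrum preserves colimits. The spectrum of $B\mathbb S$ is therefore the cofiber of the diagonal $S^0\to S^0\vee S^0$. This is the sphere spectrum, with generator $x$. The assertions now follow from Lemma 1.5 and Theorem 2.1. ∎

## 4. Cokernels in every dimension

Let $\mathbf M$ be the category of arrows $F\colon\mathcal C\to\mathcal D$ in $\mathbf A$, with objectwise fibrations and weak equivalences. We specify the cells of the cokernel by constructing the arrows that represent them.

**Definition 4.1.** We define a colimit-preserving functor $E$ from globular sets to $\mathbf M$, by inductively constructing $E_j=E(G_j)$ and a cofibration $E(\partial G_j)\to E_j$. Put
$$E_0=(T\emptyset\to T\{x\}).$$
For $j\ge1$, the arrow $E_j$ will have the form $TG_{j-1}\to Y_j$. We write $\gamma$ for the top cell of $G_{j-1}$ and for its image in $Y_j$.

Let $Y_1$ be generated by objects $x,y,\gamma$ and a $1$-cell $\delta_1\colon x\to y\oplus\gamma$. The source and target maps $E_0\to E_1$ select $x$ and $y$. The map $T\{y,\gamma\}\to Y_1$ is a pushout of the target inclusion $TG_0\to TG_1$, so it is a trivial cofibration. Extend the weight of $T\{y,\gamma\}$ to $Y_1$. Then $Y_1^{\mathrm{lin}}$ is contractible and contains $\delta_1$.

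For $j\ge2$, the arrow $E(\partial G_j)$ is formed from a source copy $E_{j-1}^-$ and a target copy $E_{j-1}^+$, glued along $E(\partial G_{j-1})$. Call their top generators $\gamma^\pm$ and $\delta_{j-1}^\pm$. Adjoin a cell $\gamma\colon\gamma^-\to\gamma^+$ to both the domain and the codomain.

If the generator $\delta_{j-1}^+$ is omitted, the resulting codomain $Y_j'$ is the expansion of $Y_{j-1}^-$ at $\gamma^-$. Its linear part is thus contractible, and contains a filler $\theta_j$ of the boundary of $\delta_{j-1}^+$. For $j=2$ we take $\theta_2=(1_y\oplus\gamma)\circ\delta_1^-$. Let $Y_j$ be the expansion of $Y_j'$ that adjoins $\delta_{j-1}^+$ and
$$\delta_j\colon\theta_j\longrightarrow\delta_{j-1}^+.$$
Again $Y_j^{\mathrm{lin}}$ is contractible and contains $\delta_j$, so the induction continues.

The *cokernel* of $F$ is the globular set with $\operatorname{Coker}(F)_j=\mathbf M(E_j,F)$.

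Thus an object of $\operatorname{Coker}(F)$ is an object of $\mathcal D$. For $j\ge1$, a $j$-cell is a tuple
$$(x,\ y,\ \gamma,\ \delta_1^\pm,\dots,\delta_{j-1}^\pm,\ \delta_j)$$
with $\gamma\in\mathcal C_{j-1}$ and all other entries in $\mathcal D$, subject to the stated boundary conditions. By construction and Theorem 1.6, the source map $E_j\to E_{j+1}$ is a weak equivalence for $j\ge1$.

**Lemma 4.2.** *If $\mathcal C$ and $\mathcal D$ are $n$-groupoids, the source and target maps on $\operatorname{Coker}(F)_j$ are equal and bijective for $j>n+1$. For $n=1$, the cells through dimension two are those of Vitale's cokernel.*

*Proof.* A $j$-cell with given source is specified by a cell $\gamma\in\mathcal C_{j-1}$ with source $\gamma^-$, followed by a cell $\delta_j\in\mathcal D_j$ with source $\theta_j$. For $j>n+1$, each exists and is unique. In this range $\gamma^+=\gamma^-$, so the cells $\delta_{j-1}^\pm$ are parallel and hence equal.

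For $n=1$, a $1$-cell is a pair $(c,\,f\colon x\to y\oplus Fc)$. A $2$-cell from $(c,f)$ to $(c',f')$ is a morphism $\gamma\colon c\to c'$ with $(1\oplus F\gamma)\circ f=f'$. This is the description in [Vit] and [JO]. ∎

To invert a $1$-cell of the cokernel one must invert an object of $\mathcal C$. A *choice of inverses* assigns to each object $c$ an object $c^*$ and a $1$-cell $c\oplus c^*\to0$. Let $\mathbf B$ be the category of arrows $F\colon\mathcal C\to\mathcal D$ with a choice of inverses in $\mathcal C$. Its morphisms are the commutative squares preserving that choice.

**Theorem 4.3.** *There are an algebra structure on $\operatorname{Coker}(F)$ and a pseudofunctor $C_F\colon\mathcal D\to\operatorname{Coker}(F)$, both natural in $F\in\mathbf B$, such that*
$$B\mathcal C\longrightarrow B\mathcal D\longrightarrow B\operatorname{Coker}(F)$$
*is a cofiber sequence in $\mathrm{CMon}$. If $\mathcal C$ and $\mathcal D$ are Picard $n$-groupoids, then $\operatorname{Coker}(F)$ is a Picard $(n+1)$-groupoid.*

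*Proof.* For $F\in\mathbf M$, factor $B\mathcal C\to *$ functorially as a cofibration followed by a weak equivalence, and push out the cofibration along $BF$. This gives a homotopy cofiber $B\mathcal D\to K(F)$, functorial in $F$. We will construct a full map $\operatorname{Coker}(F)\to\Pi K(F)$ and transfer the structure along it.

By Theorem 2.1, $K(E_0)\simeq\mathbb O\{x\}$, and for $j\ge1$,
$$K(E_j)\simeq\operatorname{cofib}\bigl(\mathbb O\{\gamma\}\to\mathbb O\{y,\gamma\}\bigr)\simeq\mathbb O\{y\}.$$
In each case the component of the generator is weakly contractible. The objects $x$ and $y$ both lie in this component of $K(E_1)$, so all source and target maps preserve these components. We can therefore choose compatible maps $D^j\to K(E_j)$ into them. These define a natural map $\kappa\colon\operatorname{Coker}(F)\to\Pi K(F)$.

Suppose that $\mathcal C$ is Picard. We check the hypotheses of Lemma 2.3 with $l=1$. Pushouts in $\mathrm{CMon}$ are computed by the two-sided bar construction. Hence $K(F)$ is the homotopy orbit space for the action of $B\mathcal C$ on $B\mathcal D$ by translation. In particular $\mu_0\colon B\mathcal D\to K(F)$ is surjective on components. Since $B\mathcal C$ is grouplike, this orbit map is a principal fibration. Thus the canonical map
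$$\nu\colon B\mathcal C\times B\mathcal D\longrightarrow B\mathcal D\times^h_{K(F)}B\mathcal D,
\qquad(c,y)\longmapsto(y+Fc,\ y),$$
is an equivalence.

Now $E_1$ is weakly equivalent to the coproduct of $(P\xrightarrow{1}P)$ and $(T\emptyset\to P)$. So $\operatorname{Map}(E_1,F)\simeq B\mathcal C\times B\mathcal D$, and $\mu_1$ has the same source and target as $\nu$. Both maps are defined and natural on the whole localization of $\mathbf M$. By the Yoneda lemma, each is determined by a point of
$$BY_1\times^h_{K(E_1)}BY_1.$$
Both points lie over the components of $y\oplus\gamma$ and $y$ in the two copies of $BY_1$. These components are weakly contractible, as is the component of $K(E_1)$ to which they map. Hence $\mu_1\simeq\nu$, and Lemma 2.3 shows that $\kappa$ is full.

The category $\mathbf B$ is the category of models of a finite limit theory. On it, $\operatorname{Hom}(A,\operatorname{Coker}(-))$ preserves limits and filtered colimits, so it is representable. Lemma 2.2(1) now gives a natural algebra structure and natural trivial fibrations
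$$\operatorname{Coker}(F)\longleftarrow W_F\longrightarrow\Pi K(F).\tag{4.1}$$
Each operation is specified by one cell in a universal example. It is therefore a fixed formula in $F$, the operations of $\mathcal C$ and $\mathcal D$, and the chosen inverses.

Using the map $W_{\mathcal D}\to\Pi B\mathcal D\to\Pi K(F)$ from (2.1), define $C_F$ to be the span
$$\mathcal D\longleftarrow W_{\mathcal D}\times_{\Pi K(F)}W_F\longrightarrow\operatorname{Coker}(F).$$
Its left leg is a base change of $W_F\to\Pi K(F)$ followed by $W_{\mathcal D}\to\mathcal D$, so it is a trivial fibration. The spans (2.1) and (4.1) identify $\mathcal C\to\mathcal D\to\operatorname{Coker}(F)$ in $\mathcal A$ with the image under $\Pi$ of $B\mathcal C\to B\mathcal D\to K(F)$. Applying $B$ gives the cofiber sequence.

Finally, $\pi_0K(F)$ is a quotient of $\pi_0\mathcal D$. The last assertion follows from this and Lemma 4.2. ∎

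For Picard $n$-groupoids with $n$ finite, we obtain an exact sequence
$$0\to\pi_{n+1}\operatorname{Coker}(F)\to\pi_n\mathcal C\to\pi_n\mathcal D\to\pi_n\operatorname{Coker}(F)\to\cdots\to\pi_0\operatorname{Coker}(F)\to0.$$
Taking $\mathcal D$ terminal gives a model for suspension, and shows that the dimension $n+1$ cannot be lowered. The cofiber of a pseudofunctor $\mathcal C\leftarrow\mathcal C'\to\mathcal D$ is modeled by the cokernel of $\tau_n\mathcal C'\to\mathcal D$.

### 4.1. Modeling the Postnikov tower

Let $\mathcal C$ be a Picard $n$-groupoid. For finite $j\ge1$, let $\alpha_j\colon\tau_j\mathcal C\to\tau_{j-1}\mathcal C$ be the quotient map.

**Corollary 4.4.** *The Picard $(j+1)$-groupoid $\operatorname{Coker}(\alpha_j)$ models $\Sigma^{j+1}H\pi_j\mathcal C$. The sequence*
$$\tau_j\mathcal C\xrightarrow{\ \alpha_j\ }\tau_{j-1}\mathcal C\xrightarrow{\ C_{\alpha_j}\ }\operatorname{Coker}(\alpha_j)$$
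*models the $j$th stage of the stable Postnikov tower of $B\mathcal C$, together with its $k$-invariant.*

*Proof.* Let $Z$ be the spectrum of $B\mathcal C$. By Lemma 1.5, $B\alpha_j$ corresponds to $\tau_{\le j}Z\to\tau_{\le j-1}Z$. The cofiber of this map is $\Sigma^{j+1}H\pi_jZ$, and the map to the cofiber is the $k$-invariant. Apply Theorem 4.3. ∎

## 5. Proof of Theorem 1.6

Fix a finite $k$. We show by descending induction on $p$ that all $p$-expansions are $k$-equivalences. This induction, the comparison of trees with strings, and cylinders relative to the $(p-1)$-skeleton appear in [OAI] for cellular $\infty$-groupoids. The markings in Proposition 5.2 make the constant-path map a strict morphism, which is what lets us treat every algebra.

If $p>k$, a $p$-expansion is bijective on cells of dimension at most $k$, by Lemma 1.2. It also has a retraction, so it is a $k$-equivalence. From now on let $p\le k$, and assume:

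**(H)** Every $q$-expansion with $q>p$ is a $k$-equivalence.

**Lemma 5.1.** *Let $A$ be an arity. Suppose that $Y$ is obtained from $TA$ by finitely many $p$-expansions at cells of $A$, followed by finitely many $q$-expansions with $q>p$. Then $Y^{\mathrm{lin}}$ is $k$-connected.*

*Proof.* By (H), we may omit the later expansions. All $p$-cells of $A$ lie in $A^{(p+1)}$, so (P1) and (H) also let us assume that $\dim A\le p+1$. We induct on the number of $p$-expansions, for all such $A$ at once. When there are none, Lemma 1.2 applies.

Write $Y=X[y,\,h\colon x\to y]$, where $X$ contains all but the last expansion. Let $x'$ be the end of the chain through $x$ in (P2), and let $v\colon x\to x'$ be a composite along the chain. Put
$$Y'=X[y,\,h'\colon x'\to y].$$
By (P2), $A$ together with $h'$ is an arity. So the induction hypothesis applies to $Y'$.

Let $Z$ be the $(p+1)$-expansion of $Y'$ at $h'\circ v$. It adjoins $h\colon x\to y$ and a cell $h'\circ v\to h$. By (H), $Z^{\mathrm{lin}}$ is $k$-connected. The evident map $Y\to Z$ has a weight-preserving retraction: send $h'$ to $h\circ v^{-1}$, and send the new $(p+2)$-cell to a witness of $(h\circ v^{-1})\circ v\sim h$. Thus $Y^{\mathrm{lin}}$ is $k$-connected. ∎

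We next construct a colimit-preserving functor $I$ from globular sets of dimension at most $k$ to algebras, with natural maps
$$e_0,e_1\colon TS\to I(S),\qquad c\colon I(S)\to TS,\qquad ce_0=ce_1=1.$$
Weights on $I(S)$ are defined through $c$. For $j<p$, put $I(G_j)=TG_j$, with all three maps the identity. For $p\le j\le k+1$, suppose that $I$ is defined below dimension $j$, and form the pushout along $e_0$
$$L_j=I(\partial G_j)\amalg_{T\partial G_j}TG_j.$$

We choose a filler $t_j$ in $L_j$ of the boundary $e_1(\partial G_j)$. For $j=p$ we have $L_p=TG_p$, and we take the generator. For $j>p$, the earlier steps exhibit $L_j$ as obtained from $TG_j$ by two $p$-expansions at cells of $G_j$, followed by expansions of higher index. So $t_j$ exists by Lemma 5.1.

For $j\le k$, define $I(G_j)$ to be the expansion of $L_j$ at $t_j$. The map $e_0$ is given by the copy of $TG_j$ in $L_j$, and $e_1$ sends the generator to the new $j$-cell. The map $c$ is already defined on $L_j$. It extends to $I(G_j)$ by Lemma 1.2, because $c(t_j)$ is linear and parallel to the generator of $TG_j$. This completes the construction.

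For a globular subset $R\subseteq S$, put
$$I(S,R)=I(S)\amalg_{I(R)}TR.$$
Add the cells of $S\setminus R$ in order of dimension. Each $j$-cell with $j\ge p$ contributes one pushout of $L_j\to I(G_j)$ to the map $e_0\colon TS\to I(S,R)$, and lower cells contribute nothing. The $p$-expansions among these pushouts occur at cells of $S$. Lemma 5.1 therefore gives
$$I(A,R)^{\mathrm{lin}}\text{ is $k$-connected for every arity $A$ with $\dim A\le k$ and every }R\subseteq A.\tag{5.1}$$

**Proposition 5.2.** *The diagonal of each algebra $Y$ has a natural factorization in $\mathbf A$,*
$$Y\xrightarrow{\ \rho\ }\mathcal PY\xrightarrow{(d_0,d_1)}Y\times Y,$$
*with the following properties.*

1. *The maps $d_0$ and $d_1$ are $k$-equivalences.*
2. *For each $(p+1)$-cell $u\colon x\to y$ of $Y$, there is a $(p+1)$-cell of $\mathcal PY$ with source $\rho(x)$ lying over $(u,1_x)$.*

*Proof.* For $j\le k$, a $j$-cell of $\mathcal PY$ is a globular subset $R\subseteq G_j$, called the *marking*, together with a morphism $I(G_j,R)\to Y$. Since $c$ is a split epimorphism, such a morphism is the same as a morphism $I(G_j)\to Y$ whose restriction to $I(R)$ factors through $c$. Faces are given by restriction, and $d_0,d_1$ are induced by $e_0,e_1$. It follows that, for $\dim S\le k$,
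$$\operatorname{Hom}(S,\mathcal PY)=\coprod_{R\subseteq S}\mathbf A(I(S,R),Y).\tag{5.2}$$
For $j>k$, a $j$-cell is a parallel pair of $(j-1)$-cells of $\mathcal PY$, together with a filler of its image in $Y\times Y$.

Through dimension $k$, let $\rho$ be the inclusion of the summand $R=G_j$, for which $I(G_j,R)=TG_j$. It extends uniquely to higher dimensions over the diagonal.

*The operations.* We define them stage by stage, naturally in $Y$, so that $\rho$, $d_0$ and $d_1$ preserve them. For operations of dimension greater than $k$, the boundary and the image in $Y\times Y$ are prescribed. These determine a unique cell, and by uniqueness $\rho$ preserves the operation.

Let $\varphi$ have arity $A$ and dimension $j\le k$. We treat each summand of (5.2) separately. If $R=A$, the input has the form $\rho a$, and we set $\varphi(\rho a)=\rho\varphi(a)$. This has the right boundary because $\rho$ preserves the earlier operations.

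If $R\ne A$, it suffices to treat the universal input, in which $Y=I(A,R)$. The earlier operations prescribe the boundary of the output. It consists of a marking $R'\subseteq\partial G_j$ and a morphism $z\colon I(\partial G_j)\to Y$, whose two ends are the boundaries of $\varphi(e_0)$ and $\varphi(e_1)$. We keep the marking $R'$, and must extend $z$ to $I(G_j)$ with ends $\varphi(e_0)$ and $\varphi(e_1)$.

For $j<p$ these two cells coincide and give the extension. For $j\ge p$, the cell $\varphi(e_0)$ extends $z$ over $L_j$, and it remains to find a cell
$$z(t_j)\longrightarrow\varphi(e_1).$$
These two cells are parallel and $\varphi(e_1)$ is linear. So is $z(t_j)$: this follows from parallelism if $j>0$, and from $z(t_0)=\varphi(e_0)$ if $j=0$. The required cell exists by (5.1). This completes the algebra structure.

*Proof of (1).* The map $d_0$ lifts $\partial G_j\subset G_j$ for all $j\le k+1$. For $j<p$ this is immediate. For $j\ge p$, a lifting problem gives a morphism $L_j\to Y$. If $j\le k$, extend it using the retraction $I(G_j)\to L_j$ and keep the marking. If $j=k+1$, the image of $t_{k+1}$ supplies the second coordinate in $Y\times Y$.

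Thus $d_0$ is a $k$-equivalence. Since $d_0\rho=d_1\rho=1$, so are $\rho$ and $d_1$.

*Proof of (2).* By naturality we may take $Y=TG_{p+1}$, with $u$ the generator. Choose a $(p+1)$-cell $y\to x$. Since $I(G_p)=TG_{p+1}$, this cell and the marking $\partial G_p$ define a $p$-cell $\tilde y$ of $\mathcal PY$. It lies over $(y,x)$ and is parallel to $\rho(x)$.

If $p=k$, the pair $(\rho(x),\tilde y)$ together with $(u,1_x)$ is the required cell. If $p<k$, that pair and $u$ define a morphism $L_{p+1}\to Y$. The image of $t_{p+1}$ is linear and parallel to $1_x$. By Lemma 1.2, the morphism extends to $I(G_{p+1})$ with second end $1_x$. Keeping the marking of the boundary gives the required cell. ∎

*Proof of Theorem 1.6.* Let $i\colon X\to Y=X[y,\,u\colon x\to y]$ be a $p$-expansion, and let $r$ be the retraction with $r(u)=1_x$. By Proposition 5.2(2), the morphism $\rho i\colon X\to\mathcal PY$ extends to a morphism $H\colon Y\to\mathcal PY$ with
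$$d_0H=1_Y,\qquad d_1H=ir.$$
By Proposition 5.2(1), the first equation makes $H$ a $k$-equivalence, and the second then makes $ir$ a $k$-equivalence. Since $ri=1_X$, the arrow $i$ is a retract of $ir$. So $i$ is a $k$-equivalence.

This completes the descending induction on $p$. Since $k$ was arbitrary, every expansion is a weak equivalence. ∎

**Remark 5.3.** Allow only connected arities and operations of positive dimension in Definition 1.1, and regard every cell as linear. The result is the notion of coherator in [Ara]. The proofs of Lemma 1.2, Theorem 1.6 and Corollary 1.7 apply unchanged. Hence the left semi-model structure on Grothendieck $\infty$-groupoids of [Hen, OAI] is a Quillen model structure.
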